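\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\nolinenumbers
\usepackage{amsmath,amsfonts,xspace}

\newcommand{\INE}{\textsc{Intersection Non-emptiness}\xspace}
\newcommand{\dd}[1]{\mathcal{B}_{#1}}
\newcommand{\st}[1]{\mathcal{L}_{#1}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}\xspace}
\newcommand{\DA}{\ensuremath{\mathbf{DA}}\xspace}
\newcommand{\DO}{\ensuremath{\mathbf{DO}}\xspace}
\newcommand{\DS}{\ensuremath{\mathbf{DS}}\xspace}
\newcommand{\alp}{\operatorname{alph}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\new}[1]{\fbox{#1}}

\title{The Boundary between NP and PSPACE in Intersection Non-emptiness for Star-Free Language Classes}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Intersection Non-emptiness: The Boundary between NP and PSPACE}
\authorrunning{Claude}
\Copyright{Claude}
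\ccsdesc[500]{Theory of computation~Regular languages}
\ccsdesc[500]{Theory of computation~Problems, reductions and completeness}
\keywords{Automata intersection, concatenation hierarchies, the variety DA, transformation monoids}

\begin{document}
\maketitle

\begin{abstract}
The \INE problem asks whether given finite automata accept a common word. Arrighi et al.\ studied it under the promise that the input languages lie in one level of the dot-depth or the Straubing-Th\'erien hierarchy, and left the levels $\dd{1/2}$, $\st{1}$ and $\st{3/2}$ open for NFAs. We complete the classification. For NFAs, the levels $\dd{1/2}$ and $\st{3/2}$ are \PSPACE-complete already over two letters. For NFAs at level $\st{1}$, and for DFAs at level $\st{3/2}$, the problem is \NP-complete over each fixed alphabet with at least two letters, but \PSPACE-complete in general. The latter result corrects a published \NP upper bound. We then prove a dichotomy for DFAs that covers every non-trivial variety of star-free languages: the problem is \NP-complete if the variety is contained in \DA, and \PSPACE-complete otherwise. In particular, membership in transformation monoids from \DA is in \NP, which answers a question of Beaudry, McKenzie and Th\'erien from 1992. Beyond star-free languages, the \NP bound extends to the variety \DO, whereas the variety \DS is \PSPACE-complete.
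\end{abstract}

\section{Introduction}

Deciding whether finite automata $A_1,\dots,A_m$ accept a common word is \PSPACE-complete by a theorem of Kozen~\cite{Kozen}. The problem, called \INE, drops to \NP-completeness for finite languages~\cite{RS} and for partially ordered automata~\cite{MK}. In both cases a non-empty intersection contains a short word. This raises the question of which language classes guarantee short common words, and whether the answer depends on how the languages are presented.

Arrighi, Fernau, Hoffmann, Holzer, Jecker, de Oliveira Oliveira and Wolf~\cite{AFH} took up this question for the levels $\dd{i}$ of the dot-depth hierarchy~\cite{CB} and the levels $\st{i}$ of the Straubing-Th\'erien hierarchy~\cite{Str,The}. They placed $\st{0}$ in $\mathsf{AC}^0$ and showed that $\st{1/2}$ is complete for $\mathsf{L}$ with DFAs and for $\mathsf{NL}$ with NFAs. They also proved \NP-completeness for $\dd{0}$, and \PSPACE-completeness from $\dd{1}$ and $\st{2}$ upwards. For the three remaining levels $\dd{1/2}$, $\st{1}$ and $\st{3/2}$, they stated \NP-completeness for DFAs and posed the case of NFAs as their main open problem.

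An older line of work restricts the input to a variety of finite monoids. Beaudry, McKenzie and Th\'erien~\cite{BMT} classified the closely related membership problem for aperiodic transformation monoids, except for a family of \NP-hard varieties inside \DA. They asked whether that problem is in \NP for \DA. Fleischer and Kufleitner~\cite{FK} list this question and its analogue for DFA intersection as open. For monoids given by multiplication tables, which can be exponentially larger than DFAs, they proved that the intersection problem is in \NP for \DO and \PSPACE-complete for every variety not contained in \DS. They left \DS itself open. A recent \NP bound for transformation semigroups by Stober, Thumm and Wei\ss~\cite{STW} concerns classes that do not include \DA.

Our first main result is the classification in \autoref{tab:main}, obtained from Theorems~\ref{thm:np} and~\ref{thm:pspace}. It settles all three open levels. In two cases the complexity depends on the alphabet, and there we show that the shortest common word of automata with $N$ states in total over $k$ letters has worst-case length $N^{\Theta(k)}$ (Theorems~\ref{thm:np} and~\ref{thm:long}).

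\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{DFAs} & \multicolumn{2}{c}{NFAs}\\
Level & $\Sigma$ fixed & $\Sigma$ in the input & $\Sigma$ fixed & $\Sigma$ in the input\\ \hline
$\dd{0}$ & \NP & \NP & \NP & \NP\\
$\dd{1/2}$ & \NP$^\dagger$ & \NP$^\dagger$ & \new{\PSPACE} & \new{\PSPACE}\\
$\st{1}$ & \NP$^\dagger$ & \NP$^\dagger$ & \new{\NP} & \new{\PSPACE}\\
$\st{3/2}$ & \NP$^\dagger$ & \new{\PSPACE} & \new{\PSPACE} & \new{\PSPACE}\\
$\dd{1}$, $\st{2}$ and above & \PSPACE & \PSPACE & \PSPACE & \PSPACE
\end{tabular}
\caption{The class for which \INE is complete, where $|\Sigma|\ge2$. Boxed entries are new. Entries marked $\dagger$ are stated in~\cite{AFH} and receive new proofs here. The others are from~\cite{AFH}.}
\label{tab:main}
\end{table}

One entry disagrees with~\cite{AFH}, namely DFAs at level $\st{3/2}$ with the alphabet in the input. The argument in~\cite[Section~4.1]{AFH} shows that the states of a minimal partially ordered NFA accept pairwise different languages, and infers that their number is at most the Myhill-Nerode index. However, these languages need not be left quotients of the accepted language. The inferred bound in fact fails by an exponential margin (\autoref{thm:ponfa}). We therefore prove by other means all upper bounds that relied on it.

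Our hardness proofs start from a construction in~\cite[Section~4.3]{AFH}, which builds on Klein and Zimmermann~\cite{KZ}. There, a small NFA accepts a co-finite language that misses exponentially long Zimin words, and a union with this language hides a language that is not star-free. We use such words as a clock for a computation. The main new step is to enforce the clock itself within the given level. Each automaton checks one digit of the clock and forgives an error whenever a more significant digit is also wrong. The most significant error is then never forgiven.

Our second main result is that DFAs for languages in \DA with a non-empty intersection accept a common word of length less than $2kN$ (\autoref{thm:da}). This answers the question from~\cite{BMT} and gives a dichotomy for all varieties of star-free languages (\autoref{cor:dichotomy}). The proof uses the fact that linear representations of monoids in \DA are triangular~\cite{AMSV}. Consequently, the effect of many local changes to a word is described by a polynomial of low degree. As in the Chevalley-Warning theorem, such a polynomial cannot single out one point of a large cube, so a long common word can be shortened. The same argument gives an \NP bound for \DO, while our clock shows that \DS is \PSPACE-complete, even in the multiplication table model of~\cite{FK}.

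\section{Preliminaries}

We write $\alp(w)$ for the set of letters in a word $w$. A \emph{factor} is a contiguous part of a word, and a \emph{subword} is a subsequence. DFAs are complete, and $qw$ is the state reached from $q$ on $w$. An NFA is \emph{unambiguous} if each word has at most one accepting run. It is \emph{partially ordered} (a poNFA) if its only cycles are self-loops. A \emph{straight-line program} (SLP) is an acyclic context-free grammar with one rule per variable, so it generates exactly one word.

An instance of \INE consists of automata $A_1,\dots,A_m$ over an alphabet $\Sigma$, and asks whether the languages $L_i=L(A_i)$ have a common word. We let $k=|\Sigma|\ge1$ and write $n_i$ for the number of states of $A_i$. We put $N=\sum_i n_i$ and $n=\max\{2,n_1,\dots,n_m\}$. Membership of the $L_i$ in a class is a promise. The alphabet is part of the input unless we say otherwise. Hardness refers to polynomial-time many-one reductions. All problems considered are in \PSPACE~\cite{Kozen}.

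We need the following levels of the two hierarchies.
\begin{description}
\item[Dot-depth hierarchy:] $\dd{0}$ consists of the finite and the co-finite languages. The level $\dd{1/2}$ consists of the finite unions of languages $u_0\Sigma^*u_1\cdots\Sigma^*u_r$ with $u_i\in\Sigma^*$.
\item[Straubing-Th\'erien hierarchy:] $\st{1}$ consists of the \emph{piecewise testable} languages. Membership in such a language depends only on the set of subwords up to some fixed length. The level $\st{3/2}$ consists of the finite unions of languages $\Gamma_0^*a_1\Gamma_1^*\cdots a_r\Gamma_r^*$ with $a_i\in\Sigma$ and $\Gamma_i\subseteq\Sigma$. These are exactly the languages of poNFAs with several initial states~\cite{STV}.
\end{description}
Both $\dd{1/2}$ and $\st{1}$ contain $\dd{0}$ and are contained in $\st{3/2}$.

\begin{theorem}[Pin and Weil~\cite{PW}]\label{thm:pw}
A regular language $L$ belongs to $\st{3/2}$ if and only if there is an $h\ge1$ such that
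\begin{equation}\label{eq:pw}
xu^hy\in L\ \Longrightarrow\ xu^hvu^hy\in L
\end{equation}
for all words $x,y,u,v$ with $\alp(v)\subseteq\alp(u)$. If $L\in\dd{1/2}$, then there is an $h\geq 1$ such that \eqref{eq:pw} holds for all words $x,y,u,v$ with $u\ne\varepsilon$.
\end{theorem}

For finite monoids and Green's relations we refer to~\cite{Almeida}. A \emph{variety} is a class of finite monoids closed under submonoids, quotients and finite products. We say that a language is in a variety if its syntactic monoid is. The star-free languages are those with an aperiodic syntactic monoid. With $x^\omega$ denoting the idempotent power of $x$, the varieties \DS and \DO are defined by the identities
\[
\bigl((xy)^\omega(yx)^\omega(xy)^\omega\bigr)^\omega=(xy)^\omega
\qquad\text{and}\qquad
(xy)^\omega(yx)^\omega(xy)^\omega=(xy)^\omega,
\]
respectively. They have the same aperiodic members, which form the variety \DA. A language is in \DA if and only if both it and its complement are in $\st{3/2}$~\cite{PW}. In particular, every language of $\st{1}$ is in \DA.

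We use two standard facts about a regular $\mathcal J$-class $J$ of a monoid $M$. If $M\in\DS$, then $J$ is a union of groups, and $Jz\cup zJ\subseteq J$ whenever $J\subseteq MzM$. If $M\in\DO$, then moreover the idempotents of $J$ form a subsemigroup.

\section{\NP-Completeness}

The upper bounds in \autoref{tab:main} come from short common words.

\begin{theorem}\label{thm:np}
If the intersection is non-empty, then it contains a word of length less than
\begin{enumerate}
\item $2kN$, for DFAs accepting languages from $\st{1}$;
\item $N(n^2+1)$, for DFAs accepting languages from $\dd{1/2}$;
\item $(2Nn^2)^k$, for DFAs accepting languages from $\st{3/2}$;
\item $n^{k+1}$, for NFAs accepting languages from $\st{1}$.
\end{enumerate}
Thus \INE is \NP-complete in the first two cases, and it is \NP-complete in all four cases over every fixed alphabet with at least two letters.
\end{theorem}

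Hardness already holds for DFAs accepting finite languages over two letters~\cite{RS,AFH}. Items~2 and~3 are proved in Subsection~\ref{sec:half}, and Item~4 in Subsection~\ref{sec:pt}. Item~1 is a special case of the next theorem, which we prove in Subsection~\ref{sec:da}.

\begin{theorem}\label{thm:da}
Let $A_1,\dots,A_m$ be DFAs, or more generally unambiguous NFAs, that accept a common word.
\begin{enumerate}
\item If all $L_i$ are in \DA, then some common word has length less than $2kN$.
\item If all $L_i$ are in \DO, then some common word has an SLP of size polynomial in $k+N$.
\end{enumerate}
In both cases, \INE for such automata is in \NP.
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
Let $\mathbf V$ be a non-trivial variety of aperiodic monoids. The \INE problem for DFAs accepting languages in $\mathbf V$ is \NP-complete if $\mathbf V\subseteq\DA$, and \PSPACE-complete otherwise.
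\end{corollary}
\begin{proof}
The problem is \NP-hard for every non-trivial variety and \PSPACE-hard for every variety not contained in \DS~\cite{FK}. An aperiodic variety contained in \DS is contained in \DA, so \autoref{thm:da} applies to it.
\end{proof}

\begin{corollary}\label{cor:memb}
Given transformations of a finite set that generate a monoid $T\in\DO$, deciding whether another given transformation $f$ belongs to $T$ is in \NP. In particular, this holds for $T\in\DA$.
\end{corollary}
\begin{proof}
Take the generators as letters. For each point $q$, form the DFA with initial state $q$ and the single final state $qf$. These DFAs accept languages in \DO, and they accept a common word if and only if $f\in T$.
\end{proof}

Hence all the \NP-hard cases left unresolved in~\cite{BMT} are \NP-complete.

\subsection{Languages in \DA and \DO}\label{sec:da}

Let the automata be unambiguous and have a common word. Words act linearly from the right on functions $\varphi\colon\Sigma^*\to\mathbb Q$ by $(\varphi\cdot u)(y)=\varphi(uy)$. Let $\chi_i$ be the characteristic function of $L_i$, and let $V_i$ be the span of all $\chi_i\cdot u$ with $u\in\Sigma^*$. The space $V_i$ is invariant, and the action $\rho_i$ on it factors through the syntactic monoid of $L_i$.

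By unambiguity, $(\chi_i\cdot u)(y)$ is the number of accepting runs on $uy$. So $V_i$ lies in the span of the $n_i$ functions that count the accepting paths from a given state, and $\dim V_i\le n_i$. Fix a maximal chain of invariant subspaces
\[
0=V_{i,0}\subsetneq V_{i,1}\subsetneq\dots\subsetneq V_{i,d_i}=V_i,\qquad d_i\le n_i.
\]
The action on each \emph{composition factor} $V_{i,s}/V_{i,s-1}$ is irreducible. We write $v\approx v'$ if the words $v$ and $v'$ act in the same way on all composition factors of all the $V_i$.

\begin{lemma}\label{lem:blocks}
Let $B\subseteq\Sigma^*$ contain every letter and meet every $\approx$-class. Then $\bigcap_iL_i$ contains a product of fewer than $2N$ words from $B$.
\end{lemma}
\begin{proof}
Choose a common word $w$ that is a product of as few words from $B$ as possible, and suppose that at least $2N$ are needed. Grouping the first $2N$ of them in pairs gives $w=v_1\cdots v_Nz$. Choose $v_j'\in B$ with $v_j'\approx v_j$. For $x\in\{0,1\}^N$, let $w_x$ arise from $w$ by replacing $v_j$ with $v_j'$ whenever $x_j=0$. With $D_{ij}=\rho_i(v_j)-\rho_i(v_j')$, we have
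\[
\rho_i(w_x)=\bigl(\rho_i(v_1')+x_1D_{i1}\bigr)\cdots\bigl(\rho_i(v_N')+x_ND_{iN}\bigr)\,\rho_i(z).
\]
Every word maps $V_{i,s}$ into itself, and $D_{ij}$ maps $V_{i,s}$ into $V_{i,s-1}$. When we expand the product, all terms with at least $n_i$ factors $D_{ij}$ therefore vanish. Thus $\chi_i(w_x)=(\chi_i\cdot w_x)(\varepsilon)$ is given by a polynomial in $x$ of degree less than $n_i$, and $f(x)=\prod_i\chi_i(w_x)$ by a polynomial of degree less than $N$. Each monomial of $f$ misses one of the $N$ variables, so
\[
\sum_{x\in\{0,1\}^N}(-1)^{x_1+\dots+x_N}f(x)=0.
\]
Since $f(1,\dots,1)=1$, there is some $x\ne(1,\dots,1)$ with $f(x)\ne0$. Then $w_x$ is a common word that needs fewer words from $B$, a contradiction.
\end{proof}

To find a suitable set $B$, we use a known description of the irreducible actions, see~\cite{AMSV}. We include a proof for completeness.

\begin{lemma}\label{lem:simple}
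Let $M\in\DO$ act linearly and irreducibly on a rational vector space $W\neq 0$. Then every $z\in M$ acts as zero or invertibly. If $M\in\DA$, then $z$ acts as zero or as the identity.
\end{lemma}
\begin{proof}
Let $J$ be a minimal $\mathcal J$-class among those whose elements do not act as zero. The span of $WJ$ and the space $\{x\in W\mid xJ=0\}$ are invariant. By irreducibility, the first is $W$ and the second is $0$. Hence $st$ does not act as zero for some $s,t\in J$. Then $st\in J$, so $J$ is regular.

If $J\not\subseteq MzM$, then all of $Jz$ lies strictly below $J$, and $z$ acts as zero because $WJ$ spans $W$. Otherwise $g=z^\omega$ satisfies $Jg\cup gJ\subseteq J$. For $s,t\in J$, consider the idempotents $e=s^\omega$, $f=t^\omega$, $e'=(geg)^\omega$ and $f'=(gfg)^\omega$ of $J$. The elements $eg$ and $e'$ are $\mathcal L$-equivalent, so $eg=ege'=ee'$. Symmetrically, $gf=f'f$. Therefore $egf=ee'f'f$ is an idempotent of $J$. It lies in the $\mathcal H$-class of the idempotent $ef$, so $egf=ef$. As $s=se$ and $t=ft$, we get $sgt=st$.

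Thus $(xsg-xs)J=0$, and hence $xsg=xs$, for all $x\in W$ and $s\in J$. So $g$ acts as the identity and $z$ acts invertibly. If $M$ is aperiodic, then $gz=g$, and $z$ acts as the identity too.
\end{proof}

\begin{proof}[Proof of \autoref{thm:da}]
For \DA, \autoref{lem:simple} shows that $\alp(v)=\alp(v')$ implies $v\approx v'$. We apply \autoref{lem:blocks} to the set $B$ of words without repeated letters.

For \DO, let $v$ be a word, let $\Gamma=\alp(v)$, and let $y$ list each letter of $\Gamma$ once. Consider the composition factors on which all letters of $\Gamma$ act invertibly. On every other composition factor, all words with alphabet $\Gamma$ act as zero. On the direct sum of the former ones, $\Gamma^*$ acts as a finite group $G$. The Boolean transition matrices of a word in $A_1,\dots,A_m$ determine its action, so $|G|\le2^{N^2}$.

By the Reachability Lemma of Babai and Szemer\'edi~\cite{BS}, every element of $G$ is obtained from the generators by $O(\log^2|G|)$ multiplications and inversions. An inversion can be replaced by raising to the power $|G|-1$, using repeated squaring. Hence the element $y^{-1}v$ of $G$ is represented by a word $y'\in\Gamma^*$ with an SLP of size $O(N^6)$, and $yy'\approx v$. So \autoref{lem:blocks} applies to the set $B$ of words with an SLP of size at most $c(k+N^6)$, for a suitable constant $c$.

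An \NP algorithm guesses the SLP and evaluates it in the Boolean transition matrices of each automaton.
\end{proof}

\subsection{Half Levels and DFAs}\label{sec:half}

We may assume that all states are reachable. For states $p,q$ of one DFA, write $p\preceq q$ if every word accepted from $p$ is accepted from $q$. This preorder is preserved by transitions. For $\Gamma\subseteq\Sigma$, a \emph{$\Gamma$-component} is a strongly connected component of the graph of transitions with labels in $\Gamma$. The next lemma uses \autoref{thm:pw} in the form of a forbidden pattern, compare~\cite{GS,PW}.

\begin{lemma}\label{lem:drop}
Let $A$ be a DFA with at most $n$ states, and let $x,y\in\Gamma^*$. Suppose that the run on $xy$ from a state $q$ stays in one $\Gamma$-component. Then $qxy\preceq qy$ in each of the following cases:
\begin{enumerate}
\item $L(A)\in\dd{1/2}$ and $|y|=n^2$;
\item $L(A)\in\st{3/2}$ and $y$ is a product of $n^2$ words with alphabet exactly $\Gamma$.
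\end{enumerate}
\end{lemma}
\begin{proof}
Read $y$ simultaneously from $qx$ and from $q$. Some pair of states occurs twice at the $n^2+1$ boundaries of the given letters or words. So $y=y_1uy_2$, where $u$ fixes both $r=qxy_1$ and $s=qy_1$. Here $u\ne\varepsilon$ in the first case and $\alp(u)=\Gamma$ in the second. A word over $\Gamma$ leads from $r$ back to $q$, so $rv=s$ for some $v\in\Gamma^*$.

Let $x_0$ lead from the initial state to $r$. Then $x_0u^h$ leads to $r$ and $x_0u^hvu^h$ leads to $s$. By \eqref{eq:pw}, we have $r\preceq s$. Hence $qxy=ry_2\preceq sy_2=qy$.
\end{proof}

\begin{proof}[Proof of Items 2 and 3 of \autoref{thm:np}]
Let $\vec p=(p_1,\dots,p_m)$ be a tuple of states, one from each DFA. Say that $u'$ \emph{improves} $u$ at $\vec p$ if $p_iu\preceq p_iu'$ for all $i$. This relation is transitive. If $u_1'$ improves $u_1$ at $\vec p$ and $u_2'$ improves $u_2$ at $\vec pu_1$, then $u_1'u_2'$ improves $u_1u_2$ at $\vec p$, since $p_iu_1u_2\preceq p_iu_1u_2'\preceq p_iu_1'u_2'$. It suffices to improve a common word at the tuple of initial states by a short word.

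Given $\vec p$ and $u\in\Gamma^*$, mark the positions of $u$ at which one of the $m$ runs changes its $\Gamma$-component. There are fewer than $N$ marked positions. They leave at most $N$ unmarked pieces, and during each piece every run stays in one $\Gamma$-component. For $\dd{1/2}$, \autoref{lem:drop} lets us cut each piece down to its last $n^2$ letters. This proves Item~2.

For $\st{3/2}$, we show by induction on $|\Gamma|$ that every $u\in\Gamma^*$ is improved at every $\vec p$ by a word of length less than $(2Nn^2)^{|\Gamma|}$. This is trivial for $\Gamma=\emptyset$. Otherwise, let $\ell=(2Nn^2)^{|\Gamma|-1}$. Factor each piece greedily from the right as $z_0(a_1z_1)\cdots(a_sz_s)$, where the $a_j$ are letters, $\alp(a_jz_j)=\Gamma$, and each $z_j$ misses a letter of $\Gamma$. If $s\ge n^2$, then \autoref{lem:drop} lets us keep only the last $n^2$ factors $a_jz_j$. In either case, at most $n^2$ letters $a_j$ and at most $n^2$ words $z_j$ remain. By induction, each of these $z_j$ is improved by a word of length at most $\ell-1$. The total length is then less than $Nn^2\ell+N\le2Nn^2\ell$.
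\end{proof}

\subsection{Piecewise Testable Languages and NFAs}\label{sec:pt}

\begin{proof}[Proof of Item 4 of \autoref{thm:np}]
We allow several initial states and use induction on $k$, starting with the trivial case of the empty alphabet. Take the arch factorization~\cite{Heb} of a common word, $w=(w_1a_1)\cdots(w_sa_s)w_{s+1}$. Here the $a_j$ are letters, $\alp(w_ja_j)=\Sigma$, and each $w_j$ misses a letter of $\Sigma$.

Suppose first that $s<n$. Write $w=xw_jy$, and let $\Gamma=\alp(w_j)$. The languages $\{u\in\Gamma^*\mid xuy\in L_i\}$ are piecewise testable and all contain $w_j$. Each is accepted by $A_i$ restricted to $\Gamma$, with other initial and final states. By induction, $w_j$ can be replaced by a word of length less than $n^k$. Doing so for $j=1,\dots,s+1$ in turn yields a common word of length at most $n(n^k-1)+n-1<n^{k+1}$.

Now suppose that $s\ge n$. An accepting run of $A_i$ on $w$ repeats a state at the boundaries of the factors $w_ja_j$, so it contains a loop that reads every letter. By pumping this loop, we find for every $h$ a word in $L_i$ that has all words of length at most $h$ as subwords. Let $z$ list each letter of $\Sigma$ once. Since $L_i$ is piecewise testable, it follows that $z^t\in L_i$ for all large $t$. The powers of a Boolean matrix of order at most $n$ are periodic from the exponent $t_0=(n-1)^2+1$ onwards~\cite{Schwarz}. Applied to the transition matrix of $z$, this gives $z^{t_0}\in L_i$ for every $i$. Finally, $kt_0<kn^2\le n^{k+1}$.
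\end{proof}

\section{\PSPACE-Completeness}

\begin{theorem}\label{thm:pspace}
The \INE problem is \PSPACE-complete for
\begin{enumerate}
\item NFAs accepting languages from $\dd{1/2}$, even if all of them have the form $U\{0,1\}^*$ for a finite set $U\subseteq\{0,1\}^*$;
\item NFAs accepting languages from $\st{1}$;
\item DFAs accepting languages from $\st{3/2}$;
\item DFAs accepting languages in \DS, even if the languages are instead given by morphisms to monoids in \DS with their multiplication tables.
\end{enumerate}
\end{theorem}

Item~1 carries over to each larger alphabet by letting the additional letters act like $0$. As $\dd{1/2}\subseteq\st{3/2}$, Items~1 to~3 give all new \PSPACE entries of \autoref{tab:main}. The languages in Items~1 and~2 are in \DA, so \autoref{thm:da} does not extend to arbitrary NFAs unless $\NP=\PSPACE$.

The constructions also yield two unconditional lower bounds. The first shows that the exponents in Items~3 and~4 of \autoref{thm:np} must grow linearly with $k$.

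\begin{theorem}\label{thm:long}
For all $k,b\ge2$, there are DFAs accepting languages from $\st{3/2}$ over $k$ letters, with $O(k^2b^2)$ states in total, whose shortest common word has length $b^{k-1}$. The same holds for NFAs accepting languages from $\st{1}$. For $b\ge k$, this length is $N^{\Omega(k)}$.
\end{theorem}

\begin{theorem}\label{thm:ponfa}
For every $d\ge1$, some language from $\st{3/2}$ over $d+1$ letters is accepted by a DFA with $3(d+2)$ states, but by no poNFA with at most $2^d$ states.
\end{theorem}

\subsection{Clocks and Monitors}

Fix integers $b\ge2$ and $d\ge1$, given in unary, and an alphabet $\Sigma=\Delta\cup\{c_1,\dots,c_d\}$. The \emph{data letters} in $\Delta$ have \emph{rank} $0$, and the \emph{clock letter} $c_j$ has rank $j$. The letters of rank greater than $j$ cut a word into possibly empty factors, which we call its \emph{$j$-segments}. A word has a \emph{$j$-overflow} if one of its $j$-segments contains at least $b$ letters of rank $j$. It is \emph{legal} if it has no $j$-overflow for any $0\le j\le d$.

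\begin{lemma}\label{lem:count}
Let $-1\le j\le d$. A word without $t$-overflows for all $t>j$ has fewer than $b^{d-j}$ letters of rank greater than $j$. In particular, legal words have length less than $b^{d+1}$.
\end{lemma}
\begin{proof}
This is clear for $j=d$. If a word has fewer than $b^{d-j}$ letters of rank greater than $j$, then it has at most $b^{d-j}$ many $j$-segments. Without a $j$-overflow, it has at most $(b-1)b^{d-j}$ letters of rank $j$. This gives the claim for $j-1$.
\end{proof}

For a data letter $a$, define $Z_0=a^{b-1}$ and $Z_j=(Z_{j-1}c_j)^{b-1}Z_{j-1}$. For $b=2$ these are the Zimin words. The word $Z_j$ is legal, has length $b^{j+1}-1$, and contains $(b-1)b^j$ data letters. Using a prefix of $Z_d$ as a template, we can make any word over $\Delta$ of length at most $b^d$ legal by inserting clock letters.

A \emph{monitor} is a DFA without final states in which some transitions are marked as raising an \emph{alarm}. We require that there is a $g\ge1$ such that, for every word $u$,
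\begin{equation}\label{eq:monitor}
\text{$u^g$ acts as a constant map, or every letter of $u$ acts as the identity.}
\end{equation}
A monitor \emph{ignores} a letter if that letter fixes all states and never raises an alarm.

The monitor $E_j$, for $0\le j\le d$, has states $0,\dots,b$ and starts in $0$. A letter of rank $j$ increases the state by one unless it is already $b$. Letters of greater rank reset the state to $0$, and all others are ignored. Exactly the transitions from $b-1$ to $b$ raise an alarm. So $E_j$ satisfies \eqref{eq:monitor} with $g=b$, and it raises one alarm for each $j$-segment that overflows.

A \emph{system} consists of $b$, $d$, $\Sigma$, monitors $C_1,\dots,C_r$ and a set $X\subseteq\Sigma$ of \emph{goal letters}. We write $\mathcal C=\{E_0,\dots,E_d,C_1,\dots,C_r\}$. A \emph{solution} is a word in $\Sigma^*X\Sigma^*$ on which no monitor from $\mathcal C$ raises an alarm.

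\begin{lemma}\label{lem:systems}
It is \PSPACE-hard to decide whether a system has a solution. This holds even if $b=2$ and, in each $C_i$, every letter is ignored or acts as a constant map.
\end{lemma}
\begin{proof}
We reduce from \INE for arbitrary DFAs $D_1,\dots,D_m$ over an alphabet $\Theta$, with state sets $Q_i$. Add a symbol $\$$ that fixes all states. The data letters are the triples $(i,\sigma,p)$ with $1\le i\le m$ and $p\in Q_i$, where either $\sigma\in\Theta$, or $\sigma=\$$ and $p$ is final. The goal letters are those of the form $(m,\$,p)$.

For $1\le i\le m$, the monitor $C_i$ stores a state of $D_i$, starting with the initial one. On $(i,\sigma,p)$ it stores $p\sigma$, and it raises an alarm if the previously stored state was not $p$. It ignores all other letters. One more monitor $C_{m+1}$ stores the first two components of the last data letter, starting with $(m,\$)$, and ignores clock letters. If it has stored $(i,\sigma)$ and reads $(i',\sigma',p)$, then it raises an alarm unless $(i',\sigma')=(i+1,\sigma)$ or $(i,i')=(m,1)$. All these monitors satisfy \eqref{eq:monitor} with $g=1$.

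They raise no alarm exactly if the data letters form rounds $(1,\sigma,p_1)\cdots(m,\sigma,p_m)$, the last one possibly incomplete, where $p_i$ is the state of $D_i$ after the symbols of the preceding rounds. A round for $\$$ can be completed exactly if all $p_i$ are final. Hence a solution yields a common word of the $D_i$. Conversely, if there is a common word, then there is one of length less than $\prod_i|Q_i|$. Its rounds, followed by a round for $\$$, have at most $m\prod_i|Q_i|$ letters. With $d=m+\sum_i|Q_i|$, this is at most $2^d$, so inserting clock letters gives a solution.
\end{proof}

\subsection{Hardness for NFAs}

\begin{proof}[Proof of Item 1 of \autoref{thm:pspace}]
Given a system, call a position in a word an \emph{event} if it carries a goal letter or some monitor from $\mathcal C$ raises an alarm there. For $C\in\mathcal C$, let $U_C$ be the set of words whose last position is their only event and on which $C$ raises no alarm. By \autoref{lem:count}, every word of length $b^{d+1}$ has an event, so $U_C$ is finite.

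A word lies in $U_C\Sigma^*$ if and only if it has a prefix that contains an event but no alarm of $C$. An NFA of polynomial size checks this by guessing some $C'\in\mathcal C$ and simulating $C$ and $C'$ in parallel. It blocks on a transition on which $C$ raises an alarm. On any other transition, it moves to an accepting sink if $C'$ raises an alarm or the letter is a goal letter.

Every solution lies in all the languages $U_C\Sigma^*$. Conversely, if a word lies in all of them, then it has a first event, and no monitor raises an alarm there. The prefix ending with this event is a solution.

To pass to two letters, let $\ell=\lceil\log_2|\Sigma|\rceil$ and fix a surjection $\{0,1\}^\ell\to\Sigma$. Let each NFA read its letters as blocks of $\ell$ bits, and let the sink accept every continuation. This multiplies the number of states by $O(|\Sigma|)$. The new language is $U_C'\{0,1\}^*$, where $U_C'$ is the finite set of encodings of words in $U_C$. Non-emptiness of the intersection is preserved, so \autoref{lem:systems} finishes the proof.
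\end{proof}

Item~2 follows from \autoref{lem:systems} and the next lemma.

\begin{lemma}\label{lem:nfa}
Given a system in which each $C_i$ has at most $s$ states, one can construct in polynomial time $r+d+2$ NFAs with $O(db+s)$ states each that accept languages from $\st{1}$ and whose common words are exactly the solutions.
\end{lemma}
\begin{proof}
Let $O_j$ be the set of words with a $j$-overflow, and let $O_{>j}=\bigcup_{t>j}O_t$. Let $S_i$ be the set of words on which $C_i$ raises no alarm. We take the languages
\[
K_j=(\Sigma^*\setminus O_j)\cup O_{>j}\quad(0\le j\le d),\qquad S_i\cup O_{>-1}\quad(1\le i\le r),\qquad \Sigma^*X\Sigma^*.
\]
Unions of monitors with suitable final states and sinks give NFAs of the stated size. Legal words lie in every $K_j$. An illegal word is not in $K_j$ for the greatest $j$ such that it has a $j$-overflow. So $\bigcap_jK_j$ is the set of legal words, and the whole intersection is the set of solutions.

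The language $\Sigma^*X\Sigma^*$ is piecewise testable, and so is $S_i\cup O_{>-1}$, which is co-finite by \autoref{lem:count}. It remains to consider the complement $O_j\setminus O_{>j}$ of $K_j$. Let $\pi$ erase all letters of rank at most $j$. Whether $w\in O_{>j}$ depends only on $\pi(w)$. By \autoref{lem:count}, the words outside $O_{>j}$ have only finitely many images $\sigma_1\cdots\sigma_\ell$ under $\pi$. Fix one of them.

We have $\pi(w)=\sigma_1\cdots\sigma_\ell$ exactly if $w$ has this subword and no subword consisting of $\ell+1$ letters of rank greater than $j$. Such a word $w$ is in $O_j$ exactly if it has a subword $\sigma_1\cdots\sigma_t\,z\,\sigma_{t+1}\cdots\sigma_\ell$, where $0\le t\le\ell$ and $z$ consists of $b$ letters of rank $j$. Thus $O_j\setminus O_{>j}$ is a finite union of piecewise testable languages.
\end{proof}

\subsection{Hardness for DFAs}

The NFAs above guess the rank of an overflow that excuses an alarm. The DFAs below instead follow only the greatest rank read since the most recent alarm. Together with \autoref{lem:systems}, the next lemma proves Item~3 of \autoref{thm:pspace}.

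\begin{lemma}\label{lem:dfa}
Given a system in which each $C_i$ has at most $s$ states, one can construct in polynomial time $r+d+2$ DFAs with $O(db(b+s))$ states each that accept languages from $\st{3/2}$ and whose common words are exactly the solutions.
\end{lemma}
\begin{proof}
One DFA accepts $\Sigma^*X\Sigma^*$. To define the others, give $E_j$ the \emph{threshold} $j$ and each $C_i$ the threshold $-1$. For $C\in\mathcal C$ with threshold $j$, the DFA $\widehat C$ runs $C$ and maintains a \emph{memory}
\[
\mu\in\{\ok,(j,0)\}\cup\{(t,e)\mid j<t\le d,\ 1\le e<b\}.
\]
Initially $\mu=\ok$, and the final states are those with $\mu=\ok$. On a letter of rank $t'$, the memory is updated by the first rule that applies:
\begin{enumerate}
\item If $C$ raises an alarm, then $\mu$ becomes $(j,0)$.
\item If $\mu=(t,e)$ and $t'>t$, then $\mu$ becomes $(t',1)$.
\item If $\mu=(t,e)$ and $t'=t>j$, then $\mu$ becomes $(t,e+1)$, where $(t,b)$ stands for $\ok$.
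\item Otherwise $\mu$ is unchanged.
\end{enumerate}

\begin{claim}
All the $\widehat C$ accept a word $w$ if and only if no monitor from $\mathcal C$ raises an alarm on $w$.
\end{claim}
\begin{claimproof}
Without alarms, every memory stays $\ok$. Otherwise, among the monitors that raise an alarm, choose $C$ with the greatest threshold $j$. After its last alarm, the memory can return to $\ok$ only by reading $b$ letters of some rank $t>j$ with no letter of greater rank between them. Then $E_t$ would raise an alarm, contrary to the choice of $j$. So $\widehat C$ rejects.
\end{claimproof}

\begin{claim}
The language of $\widehat C$ belongs to $\st{3/2}$.
\end{claim}
\begin{claimproof}
We verify \eqref{eq:pw} for $h=g+b$, where $g$ is as in \eqref{eq:monitor}. Let $\alp(v)\subseteq\alp(u)$. We may assume that $u\ne\varepsilon$. Let $t$ be the greatest rank in $u$, and let $j$ be the threshold of $C$. By \eqref{eq:monitor}, the monitor $C$ reaches the same state $p$ on $xu^g$ and on $xu^hvu^g$, and $pu=p$. So in both $xu^h$ and $xu^hvu^h$, each of the last $b$ copies of $u$ leads from $p$ to $p$.

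Let $\mu_1$ and $\mu_2$ be the memories after $xu^h$ and $xu^hvu^h$. It suffices to show that $\mu_2\in\{\mu_1,\ok\}$. Indeed, if $y$ raises an alarm from $p$, then the two memories agree from that point on. If it does not, then equal memories stay equal and the memory $\ok$ stays $\ok$. There are three cases.
\begin{itemize}
\item Suppose that $t\le j$, so that $C=E_j$. If $t=j$, then $p=b$, and $C$ stays in this state on $vu^h$. If $t<j$, then $C$ ignores the letters of $vu^h$. Either way, $vu^h$ raises no alarm. Rules~2 and~3 need a letter of rank greater than $j$, so $\mu_2=\mu_1$.
\item Suppose that $t>j$ and that $u$ raises an alarm from $p$. By Rule~1, the last copy of $u$ alone determines the memory, so $\mu_2=\mu_1$.
\item Suppose that $t>j$ and that $u$ raises no alarm from $p$. The last $b$ copies of $u$ contain at least $b$ letters of rank $t$ and none of greater rank. By Rules~2 and~3, either $\mu_2=\ok$, or $\mu_2=(t',e)$ with $t'>t$. The memory can change to such a value $(t',e)$ only on a letter of rank $t'$, and $vu^h$ has no such letter. So in the latter case $\mu_2=\mu_1$.
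\end{itemize}
The claim now follows from \autoref{thm:pw}.
\end{claimproof}
The two claims prove the lemma.
\end{proof}

\subsection{Long Common Words and Large Partially Ordered NFAs}

\begin{proof}[Proof of \autoref{thm:long}]
Let $d=k-1$, $\Delta=\{a\}$ and $X=\{c_d\}$. For $0\le j<d$, let the monitor $C_{j+1}$ have the transitions of $E_j$, but let it raise an alarm exactly when it reads a letter of rank greater than $j$ in a state below $b-1$. Consider the prefix of a solution before its first $c_d$. For every $j<d$, each $j$-segment of this prefix has exactly $b-1$ letters of rank $j$. By induction on $j$, each of these segments equals $Z_j$, so the prefix is $Z_{d-1}$. As $Z_{d-1}c_d$ is a solution, the shortest solution has length $b^d$. Now apply Lemmata~\ref{lem:nfa} and~\ref{lem:dfa} with $r=d$ and $s=b+1$.
\end{proof}

\begin{proof}[Proof of \autoref{thm:ponfa}]
We adapt the counting argument of~\cite[Section~4.3]{AFH}. Let $b=2$ and $\Delta=\{a\}$. The DFA $\widehat{E_0}$ has $3(d+2)$ states and accepts a language from $\st{3/2}$ that contains $Z_d$. Doubling any of the $2^d$ occurrences of $a$ in $Z_d$ creates a $0$-overflow and no other overflow, so the resulting word is rejected. Hence an accepting run of an equivalent poNFA on $Z_d$ reads no $a$ on a self-loop. It therefore visits more than $2^d$ states.
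\end{proof}

\subsection{Counting Alarms in \DS}

Once groups are available, an automaton can count alarms modulo a prime. The clock ensures that there are too few alarms for all the counters to wrap around at once.

\begin{proof}[Proof of Item 4 of \autoref{thm:pspace}]
Take a system as in \autoref{lem:systems}. For each $C\in\mathcal C$ with state set $Q$, and each of the first $d+1$ primes $p$, build the DFA on $Q\times\mathbb Z_p$ that runs $C$ and accepts if the number of alarms is divisible by $p$. Add the two-state DFA for $\Sigma^*X\Sigma^*$, whose transition monoid is in \DA. Every solution is accepted by all these DFAs.

Conversely, let $w$ be a common word. The product of the primes is at least $2^{d+1}$, so each monitor raises either no alarm or at least $2^{d+1}$ alarms on $w$. Suppose that $w$ has a $j$-overflow, with $j$ greatest. By \autoref{lem:count}, it has at most $2^{d-j}$ many $j$-segments. Then $E_j$ raises between $1$ and $2^d$ alarms, which is impossible. So $w$ is legal and $|w|<2^{d+1}$. Hence no $C_i$ raises an alarm either, and $w$ is a solution.

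Next we show that the transition monoids are in \DS. Let $u,v$ be words with the same alphabet, identified with their actions on $Q\times\mathbb Z_p$, and let $e=u^\omega$. The defining identity of \DS follows once we show $(eve)^\omega=e$. If all letters of $u$ act as the identity on $Q$, then $u$ and $v$ are permutations, and both sides are the identity. Otherwise, by \eqref{eq:monitor}, the map $e$ has the form $(q,c)\mapsto(q_*,c+\alpha(q))$ for a fixed state $q_*$. Idempotency gives $\alpha(q_*)=0$. The map $eve$ sends $(q,c)$ to $(q_*,c+\alpha(q)+\beta)$ for a constant $\beta$. Therefore $(eve)^p=e$, as required.

Finally, these monoids have polynomial size, so their multiplication tables can be computed in polynomial time. For $E_j$, which has three states, there are at most $27p^3$ elements. For $C_i$, a word whose letters are all ignored acts as the identity. The action of any other word is determined by its first letter that is not ignored, the state it reaches in $Q$, and the number of later alarms modulo $p$. This gives at most $1+|\Sigma|\,|Q|\,p$ elements.
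\end{proof}

\section{Conclusion and Open Problems}

The complexity of \INE is now known at every level of both hierarchies, for DFAs and for NFAs, over fixed alphabets with at least two letters and over unbounded alphabets. For DFAs it is also known for every variety of star-free languages. Arrighi et al.~\cite{AFH} asked whether subhierarchies of $\st{2}$ might capture the levels of the polynomial-time hierarchy. By \autoref{cor:dichotomy}, this cannot happen for DFAs and levels that are varieties, unless the polynomial-time hierarchy collapses.

We do not have a classification for all varieties of finite monoids. What remains are the proper subvarieties of \DS that are not contained in \DO. Our hardness proof for \DS uses unboundedly many primes, so varieties whose groups involve only finitely many primes are a natural next case.

Two further questions concern star-free languages. Which varieties admit an \NP bound for NFAs? \autoref{thm:pspace} shows that the boundary differs from the one for DFAs. And is there a dichotomy for DFAs over all \emph{positive} varieties, which need not be closed under complement and include the half levels of the Straubing-Th\'erien hierarchy?

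\end{document}
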